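# Soundness of Ficus by Postponing Steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ficus is a program logic in which concurrency, crashes, and distribution are implemented as effect handlers. Its soundness rests on an adequacy theorem and on a proof that these handlers lose no behaviors, although they preempt only at effects. The existing proof of the second fact uses a relational separation logic and step-indexed logical relations. We replace it with an elementary argument: in any execution, a thread's local steps can wait until that thread's next shared step. The argument covers all three handlers, applies to untyped clients, and preserves stuckness as well as results. We also prove adequacy by a single induction.

## 1 Introduction

A program logic is useful only if its proofs say something about executions. Zhang, Gregersen, and Tassarotti [1] build such logics by implementing effects as handlers and verifying the handlers in a core logic, Ficus. The soundness of their approach has two halves.

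The first half is *adequacy*: a program verified under the empty protocol is safe and meets its postcondition [1, Theorems 2.1, 4.1, 5.1]. The second half concerns the handlers, which switch threads or crash only at certain effects. To show that this hides nothing, they prove that an extra preemption point, $\mathsf{yield}$, is contextually equivalent to $()$ [1, §4.3, §6.3, §7].

Most of the machinery goes into the second half. It encodes one program as ghost state, describes that program's handlers by a greatest fixed point, splits the ghost state among threads, and builds a logical relation with its fundamental theorem. Crashes then require a further ghost construction. Distribution requires a least fixed point and a monotone resource algebra. This paper proves both halves directly, and the second without any program logic.

***Contributions.***

- We prove unary and relational adequacy by one induction (§3). This is the standard Iris argument cut down to what Ficus needs, and we claim no new idea for it.
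- We show that the concurrency handler has exactly the outcomes of a fully preemptive machine, whether or not it is given extra preemption points (§4). The equivalence of $\mathsf{yield}$ and $()$ follows at once. This is the main simplification.
- As case studies, we apply the same proof to crashes (§5) and to distributed systems (§6).

We use the definitions of [1] and none of its lemmas. Its logical relation is bypassed, so we do not reprove the theorems about that relation. Our proofs are not mechanized.

## 2 Programs and Handlers

### 2.1 The FicusLang Calculus

FicusLang is a call-by-value ML-style calculus. We write $K$ for evaluation contexts and $N$ for *neutral* ones, which have no $\mathsf{try}$ frame around the hole. Raising an effect deterministically captures its neutral context in an *active effect*, $N[\mathsf{do}\ u]\to^*\S(N)[u]$. The other control rules are

$$
\begin{aligned}
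\mathsf{try}\ \S(N)[u]\ \mathsf{with}\ x\ k\Rightarrow e_1\mid\mathsf{ret}\ y\Rightarrow e_2&\;\to\; e_1[u/x,\ \mathsf{cont}\ N/k]\\
\mathsf{try}\ v\ \mathsf{with}\ x\ k\Rightarrow e_1\mid\mathsf{ret}\ y\Rightarrow e_2&\;\to\; e_2[v/y]\\
(\mathsf{cont}\ N)\ w&\;\to\; N[w].
\end{aligned}
$$

The expression $\mathsf{pick}$ reduces to either boolean. The expression $\mathsf{observe}\ v$ reduces to $()$ and appends $v$ to the trace of the execution. The ordinary ML constructs are left implicit in [1]. We give them their usual semantics, in which no primitive, including equality, can inspect the code inside a function or continuation.

An irreducible non-value is *stuck*. The set $\mathrm{Out}(e)$ of *outcomes* of $e$ contains every value that $e$ can reach. It also contains the symbol $\mathsf{stuck}$ if $e$ can reach a stuck expression.

### 2.2 Markers

To compare $C[\mathsf{yield}]$ with $C[()]$, one would normally have to relate two heaps containing different closures. We avoid this by running a single program under two semantics.

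Add a non-value expression $\star$, the *marker*. For a closed marker-free expression $a$, let $\mathrm{Out}_a(e)$ be the outcomes of $e$ under the extra rule $\star\to a$. Write $|e|$ for $e$ with every marker replaced by $a$, and set $|\mathsf{stuck}|=\mathsf{stuck}$.

**Lemma 2.1 (Markers).** *For closed $e$, $\mathrm{Out}(|e|)=\{\,|o| : o\in\mathrm{Out}_a(e)\,\}$.*

*Proof.* Call $e$ *ready* unless it has the form $K[\star]$. The step $K[\star]\to K[a]$ removes a marker and leaves $|e|$ unchanged. So every expression becomes ready after finitely many such steps.

In a ready $e$, every marker lies in an unevaluated position or inside a function or continuation. Hence $e$ and $|e|$ are both values, both active effects, or both about to evaluate the same construct in corresponding contexts. No rule inspects code, and $|\cdot|$ commutes with substitution and plugging. The reducts of $|e|$ are therefore exactly the images of the reducts of $e$. Both inclusions follow by induction on the length of an execution. ∎

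### 2.3 Stacks of Handlers

A handler is *tail-resumptive* if its return clause is the identity and its effect clause proceeds as follows. It computes a reply $w$ without using the continuation $k$, possibly raising effects of its own. It then runs $k\ w$ under a new frame of the same handler. For example, the state handler answers a write by resuming with $()$ under a frame holding the new state, and it forwards an unknown effect $u$ by taking $\mathsf{do}\ u$ as the reply.

The handlers for state, heaps, atomic operations, prophecies, disks, and the network all have this form [1, Appendix G]. A *stack* is an evaluation context made of nested frames of these handlers.

**Lemma 2.2 (Stacks).** *Let $K$ be a stack. Then $K[v]$ reduces deterministically to $v$. A maximal execution of $K[N[\mathsf{do}\ u]]$ either reaches $K'[N[w]]$, for a stack $K'$ of the same depth, or gets stuck or diverges before resuming $N$. Neither the possible pairs $(w,K')$ nor the possibility of getting stuck first depends on $N$.*

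*Proof.* The first claim holds because the return clauses are identities. For the rest, induct on the depth. At depth zero the effect is unhandled, so the expression gets stuck. Otherwise the innermost effect clause runs inside the remaining stack, and the induction hypothesis applies to each effect that it raises. The clause does not use $k=\mathsf{cont}\ N$ until the final call $k\ w$, which restores $N$ under a new frame. ∎

We write $K\xrightarrow{u/w}K'$ when the pair $(w,K')$ is possible. We say that $K$ *rejects* $u$ when getting stuck first is possible.

## 3 Adequacy

Adequacy concerns the weakest precondition with protocol $\bot$ and both worlds $\bot$. Abbreviate it to $\mathrm{wp}(e)$, with postcondition $\Phi$. Write $\Rrightarrow$ for the basic update, $£\,n$ for $n$ later credits, and $A(\kappa)$ for the authoritative counterpart of $\mathsf{primProph}(\kappa)$. The model [1, Appendix B.3] then reads

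$$
\begin{aligned}
\mathrm{wp}(v)&={\Rrightarrow}\,\Phi(v),\qquad\qquad \mathrm{wp}(\S(N)[u])={\Rrightarrow}\,\mathsf{False},\\
\mathrm{wp}(e)&=\forall\kappa_1,\kappa_2.\ A(\kappa_1\kappa_2)\mathbin{-\!\!*}{\Rrightarrow}\Big(\mathsf{red}(e)*\forall e'.\ e\xrightarrow{\kappa_1}e'\mathbin{-\!\!*}£\,1\mathbin{-\!\!*}{\Rrightarrow}\,{\triangleright}\,{\Rrightarrow}\big(A(\kappa_2)*\mathrm{wp}(e')\big)\Big).
\end{aligned}
$$

The last clause applies to all remaining expressions, and $\mathsf{red}(e)$ says that $e$ can step.

Besides the structural rules of Iris, we use three standard facts [2, 3], for a meta-level proposition $\theta$.

1. ${\Rrightarrow}\,\triangleright^n\theta\vdash\triangleright^n\theta$.
2. If $\vdash\triangleright^n\theta$, then $\theta$ holds.
3. For any $\kappa$ and $n$, an update can allocate $A(\kappa)*\mathsf{primProph}(\kappa)*£\,n$ at fresh ghost names. Credits split additively.

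Facts 1 and 2 are immediate in the model: $\triangleright^n\theta$ holds at step index $j$ exactly when $j<n$ or $\theta$ holds, whatever the resource. As usual, the hypotheses below range over all choices of ghost names.

**Theorem 3.1 (Adequacy, Ficus).** *Let $\varphi$ be a meta-level predicate with $\Phi(v)\vdash{\Rrightarrow}\,\varphi(v)$ for all $v$. If $\mathsf{primProph}(\kappa)\vdash\mathrm{wp}(e)$ for all $\kappa$, then every outcome of $e$ is a value satisfying $\varphi$.*

*Proof.* Fix $e^\dagger$ reachable from $e$. Let $\theta$ say that $e^\dagger$ is reducible or is a value satisfying $\varphi$. We show by induction on $n$ that, whenever $e_1$ reaches $e^\dagger$ in $n$ steps with trace $\kappa$,

$$A(\kappa)*£\,n*\mathrm{wp}(e_1)\vdash\triangleright^n\theta .$$

By Fact 1, we may strip updates from hypotheses while proving such a goal.

If $n=0$, then $e_1=e^\dagger$. The three clauses of $\mathrm{wp}$ give $\varphi(e^\dagger)$, $\mathsf{False}$, and $\mathsf{red}(e^\dagger)$ respectively, and each implies $\theta$.

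If $n>0$, let the first step be $e_1\xrightarrow{\kappa_1}e_2$, with $\kappa=\kappa_1\kappa_2$. Since $e_1$ steps, the third clause applies. Supplying $A(\kappa)$, this step, and one credit leaves
$$£\,(n-1)*{\triangleright}\,{\Rrightarrow}\big(A(\kappa_2)*\mathrm{wp}(e_2)\big).$$
Remove one $\triangleright$ from this hypothesis and from the goal, strip the update, and apply the induction hypothesis.

Finally, take $e_1=e$ and allocate the resources of Fact 3. The assumption gives $\mathrm{wp}(e)$, so $\vdash\triangleright^n\theta$ by Fact 1. Fact 2 gives $\theta$. ∎

Taking $\Phi=\varphi$ gives Theorem 5.1 of [1]. Discarding the prophecy assertion gives its Theorem 2.1.

The relational logic adds a resource $\mathsf{espec}(e)$ that tracks a specification program $e_2$ [1, §4.2]. Under the empty protocol, the effect conjunct of its fixed point has a false premise. Its definition thus reduces to

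$$\mathsf{espec}(e)=\exists K.\ (e_2\to^*K[e])*\forall v.\ (e_2\to^*K[v])\mathbin{-\!\!*}{\Rrightarrow}\,(e_2\to^*v).$$

**Theorem 3.2 (Adequacy, RelFicus).** *Let $\Phi(v_1)=\exists v_2.\ \mathsf{espec}(v_2)*\varphi(v_1,v_2)$, for a meta-level relation $\varphi$. If $\mathsf{espec}(e_2)\vdash\mathrm{wp}(e_1)$ and $e_1\to^*v_1$, then $e_2\to^*v_2$ for some $v_2$ with $\varphi(v_1,v_2)$.*

*Proof.* The empty context witnesses $\vdash\mathsf{espec}(e_2)$. Also, $\mathsf{espec}(v_2)\vdash{\Rrightarrow}\,(e_2\to^*v_2)$. Apply Theorem 3.1 to the predicate $\exists v_2.\ e_2\to^*v_2\wedge\varphi(v_1,v_2)$ of $v_1$. ∎

## 4 Contextual Equivalence of Preemption

### 4.1 Background: The Concurrency Handler

The scheduler of [1] keeps a bag of threads. Each entry holds a function, its argument, and a tag. The tag is `M` for the main thread and `C` for a child, with `×` added once the thread has finished.

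```
run_conc main = go {(main, (), M)}
go pool = let ((k, r, t), pool) = choose pool in
  try k r with
  | (fork, f) k' ⇒ go ({(f, (), C), (k', (), t)} ⊎ pool)
  | u k'         ⇒ go ({(k', do u, t)} ⊎ pool)
  | ret v        ⇒ if t = M× then v else go ({(λ_. v, (), t×)} ⊎ pool)
```

Here `choose` may select any entry. The closing context $H=H_{\mathsf{CONC}}$ installs the state, heap, and atomic heap handlers, and then the scheduler. Thus $H[P]$ reduces deterministically to $K_0[\mathsf{run}_{\mathsf{conc}}\,(\lambda\_.\,P)]$ for a stack $K_0$. The extra preemption point is $\mathsf{yield}=\mathsf{do}\ (\mathsf{fork},\lambda\_.\,())$.

A *client* is a closed expression, possibly with markers, that contains no $\mathsf{try}$, $\mathsf{cont}$, or $\S$, and uses $\mathsf{do}$ only to invoke the public operations. Here these are $\mathsf{fork}$ and the heap operations. The type system of [1] has no rule for handlers, so filling one of its well-typed contexts with $\star$ gives a client.

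The handlers in the stack never call a value supplied by a client. Their replies consist of data and of values that clients supplied earlier. Hence running threads remain clients, and the stack never evaluates a marker.

### 4.2 A Fully Preemptive Machine

We compare the scheduler with a machine that may switch threads after every step. A configuration $(K;e_0,\dots,e_m)$ consists of a stack and a list of threads. The machine for a client $P$ starts at $(K_0;P)$. At any time, any thread $i$ may take one of these steps.

- **Local.** Take an ordinary reduction step other than raising an effect. A marker reduces to $()$.
- **Call.** If $e_i=N[\mathsf{do}\ u]$, where $u$ is not a fork and $K\xrightarrow{u/w}K'$, replace $e_i$ by $N[w]$ and $K$ by $K'$.
- **Spawn.** If $e_i=N[\mathsf{do}\ (\mathsf{fork},f)]$, replace $e_i$ by $N[()]$ and append the thread $f\ ()$.
- **Halt.** End the run with outcome $v$ if $i=0$ and $e_0$ is the value $v$. End it with outcome $\mathsf{stuck}$ if $e_i$ is stuck, or if $e_i=N[\mathsf{do}\ u]$ for a non-fork $u$ that $K$ rejects.

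Let $\mathrm{Pre}(P)$ be the set of outcomes of this machine.

**Theorem 4.1 (Preemption).** *For every client $P$ and both $a\in\{(),\mathsf{yield}\}$,*
$$\mathrm{Out}_a(H[P])=\mathrm{Pre}(P).$$

*Proof.* ($\subseteq$) Take an execution of $H[P]$ that ends in an outcome. Read a pool entry $(\mathsf{cont}\ N,w,t)$ as the thread $N[w]$, and a new child $(f,(),\mathsf C)$ as $f\ ()$. Read the initial entry as $P$, and a finished entry as its value.

The ordinary steps of the running thread are then Local steps. The scheduler's first clause performs a Spawn. By Lemma 2.2, its second clause performs a Call, unless the stack rejects the effect.

When $a=\mathsf{yield}$, evaluating a marker turns $N[\star]$ into $N[()]$, leaves the stack unchanged, and adds a thread that can only return $()$. Count this as one Local step and omit the added thread.

The scheduler's own code never gets stuck, since the pool always contains the main thread. So the execution gets stuck only if the running thread does or the stack rejects its effect. It returns $v$ only if the main thread has returned $v$. In each case the machine can Halt with the same outcome.

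($\supseteq$) Take a machine run ending in Halt. Call its Local steps *quiet* and all its other steps *loud*. Rearrange the run as follows.

> Move each quiet step to just before the next loud step of the same thread, preserving the order within that thread. If there is no such loud step, delete the quiet step.

The result is still a run, with the same outcome. Each thread takes a prefix of its original steps in their original order, so each remaining step sees the same expression as before. Only loud steps change the stack or create threads, and their order is unchanged, so each loud step sees the same stack as before. A quiet step depends only on its own thread.

The new run is a sequence of *blocks*, each consisting of quiet steps and then one loud step, all by one thread. The scheduler executes a block by choosing that thread and making the same nondeterministic choices. Lemma 2.2 realizes a final Call, and the fork clause realizes a final Spawn. When $a=\mathsf{yield}$, a marker returns control to the scheduler, which we let choose the same thread again.

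If the last block halts with $\mathsf{stuck}$, the whole program gets stuck at the same place. If it halts with $v$, choose the finished main thread once more. The scheduler returns $v$, and so does the stack. ∎

The right-hand side of Theorem 4.1 does not mention $a$, which is all that the equivalence needs.

**Theorem 4.2 (Contextual Equivalence).** *Let $C$ be a marker-free context such that $C[\star]$ is a client. Let $o$ be a boolean or $\mathsf{stuck}$. Then*
$$o\in\mathrm{Out}(H[C[\mathsf{yield}]])\iff o\in\mathrm{Out}(H[C[()]]).$$
*In particular, $\mathsf{yield}\simeq^{H}_{\mathsf{ctx}}():\mathsf{unit}$.*

*Proof.* For either $a$, Lemma 2.1 and Theorem 4.1 give
$$o\in\mathrm{Out}(H[C[a]])\iff o\in\mathrm{Out}_a(H[C[\star]])\iff o\in\mathrm{Pre}(C[\star]).\qquad∎$$

The two halves of soundness now combine.

**Corollary 4.3 (Soundness).** *Let $P$ be a marker-free client such that $H[P]$ satisfies the hypotheses of Theorem 3.1. Then no run of the fully preemptive machine for $P$ gets stuck, and every result satisfies $\varphi$.*

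*Proof.* By Theorem 4.1, $\mathrm{Pre}(P)=\mathrm{Out}(H[P])$. Apply Theorem 3.1. ∎

## 5 Case Study: Crash Recovery

The context $H_{\mathsf{PERENNIAL}}(d)$ of [1, §6.3] starts from a disk holding arbitrary data $d$. Its clients may also use the asynchronous disk operations. It has two new components.

The first is a *trigger* around each thread, which forwards that thread's effects. By a nondeterministic choice, it may raise $\mathsf{crash}$ when the thread starts and after each of the thread's effects.

The second is a *crash handler* in the stack, with the durable handlers outside it and the volatile ones inside. It is tail-resumptive on every effect except $\mathsf{crash}$. On $\mathsf{crash}$, it discards the continuation, reinstalls the volatile handlers, and restarts the scheduler on $P$.

The other handlers in the stack raise $\mathsf{crash}$ only to forward it. So Lemma 2.2 still holds for all other effects. Moreover, $K[N[\mathsf{do}\ (\mathsf{crash},())]]$ reduces to the scheduler restarted on $P$ inside a stack $K^\sharp$. This stack does not depend on $N$, which was discarded.

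We extend the machine with a step that is available at any time.

- **Crash.** Replace $(K;e_0,\dots,e_m)$ by $(K^\sharp;P)$.

**Theorem 5.1.** *The results of §4.2 hold for $H=H_{\mathsf{PERENNIAL}}(d)$ and this machine.*

*Proof.* It suffices to extend the proof of Theorem 4.1.

For $\subseteq$, disregard the trigger around each thread. A trigger that does not fire only passes effects and replies along. A trigger that fires, in any thread, performs a Crash.

For $\supseteq$, rearrange each crash-free segment of the run separately. A Crash depends only on the stack and discards all threads, so deleting quiet steps before it is harmless. A segment that precedes a Crash is now empty or ends in a Call or Spawn. If it is empty, fire the main thread's trigger as that thread starts. Otherwise, fire the trigger of the thread that performed the last effect, immediately after that effect. Let no other trigger fire. ∎

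## 6 Case Study: Distributed Systems

The context $H_{\mathsf{DISTR}}$ installs the state handler, the network handler, and the distributed scheduler of [1, §7]. Its public operations are $\mathsf{send}$, $\mathsf{recv}$, and $\mathsf{start}$, and we take $\mathsf{yield}$ to start a trivial node.

This scheduler differs from that of §4.1 in two ways. First, $\mathsf{start}$ replaces $\mathsf{fork}$, and it creates a thread only when the main thread invokes it. We change Spawn accordingly. Second, after forwarding a $\mathsf{recv}$, the scheduler continues with the same thread. The machine may still switch threads anywhere.

The stack records the set of messages sent to each address. A $\mathsf{send}$ adds to one of these sets. A $\mathsf{recv}$ leaves the stack unchanged, and replies either with no message or with any message recorded for its address.

**Theorem 6.1.** *The results of §4.2 hold for $H=H_{\mathsf{DISTR}}$ and this machine.*

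*Proof.* Again it suffices to extend Theorem 4.1. The proof of $\subseteq$ is unchanged, except that a $\mathsf{yield}$ in a child adds no thread.

For $\supseteq$, also count the Call steps for $\mathsf{recv}$ as quiet. These steps do not change the stack. When one is moved later, its reply remains available because the sets of messages only grow. The rearranged run is therefore still a run. The scheduler can execute each block, since it keeps the same thread across a $\mathsf{recv}$. ∎

## 7 Related Work

***Reduction.*** Postponing a step past the steps of other threads is Lipton's method of reduction [4]; our quiet steps are his right movers. IronFleet [5] applies reduction to message receipt. Flanagan and Freund [6] use it to relate preemptive and non-preemptive execution in a first-order language.

The closest work is [1] itself, whose thread-local ghost resources accumulate evidence that a thread could take its postponed steps later. The idea of postponement is thus already present there. Our contribution is to carry it out directly on executions of the higher-order handler implementations, which Lemmas 2.1 and 2.2 make possible. Markers are a variant of the familiar technique of labeling subterms in the lambda calculus [7]. The term *tail-resumptive* comes from the literature on compiling handlers [8].

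***Adequacy.*** Ficus extends Hazel [9], and §3 follows the adequacy proof of Iris [2]. Choosing the prophecy after fixing the execution is due to Jung et al. [10]. Adequacy is more delicate when updates can spend later credits to remove later modalities [3, 11]. The model printed in [1] uses the basic update, so §3 only needs to supply the credits.

## 8 Conclusion

The soundness of Ficus and of its preemption model follows from an induction on executions and a rearrangement of steps. The rearrangement needs no types, ghost state, or step indices. It also connects verified programs directly to a fully preemptive semantics, including the guarantee that they never get stuck.

Like [1], we treat only partial correctness, since deleting quiet steps does not preserve divergence. RelFicus remains useful for other purposes, such as relating different implementations of a data structure, where rearranging steps would not suffice.
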